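\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\title{Chern numbers from the periodic spectral localizer \\ by volume doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}[theo]{Definition}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Sig}{{\rm Sig}}
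\newcommand{\spec}{{\rm spec}}
\newcommand{\PL}{L^{\mbox{\rm\tiny per}}}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Doll, Loring and Schulz-Baldes, the Chern number of a periodic insulator in even dimension is the half-signature of a finite matrix, the periodic spectral localizer. A short and self-contained proof is given. It consists of one operator inequality, a rotation which shows that doubling the torus preserves the signature, and the evaluation of a single term of a binomial series. Neither the non-periodic spectral localizer nor any index theorem is used. The argument needs weaker hypotheses than the original one and yields a larger gap.

\vspace{.1cm}

\noindent MSC 2020: 81V70, 46L80, 81R60
\end{abstract}


\section{Overview}
\label{sec-Overview}

The spectral localizer of \cite{LS} expresses the Chern number of an insulator through the signature of a matrix built from a finite sample with Dirichlet boundary conditions. In \cite{DLS}, Doll, Loring and Schulz-Baldes introduced a counterpart for periodic boundary conditions and proved that it computes the same invariant once the sample exceeds an explicit size. Their proof tapers the Hamiltonian, controls the gap along the tapering by a long chain of estimates, and then deforms the result into the non-periodic localizer. At that point two further theorems are invoked: the one of \cite{LS,DSW} equating the half-signature with a Fredholm index, and the one of \cite{PSB} equating this index with the Chern number. This note gives a direct proof in which the boundary conditions stay periodic and neither of these theorems is needed.

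\vspace{.2cm}

Let us begin with the setting. The dimension $d=2m\geq 2$ is even, $\Hh=\ell^2(\ZM^d,\CM^N)$, and $X=(X_1,\ldots,X_d)$ is the position operator. Three assumptions on the Hamiltonian $H=H^*$ on $\Hh$ are in force throughout:

\vspace{.2cm}

\noindent $\bullet$ (finite range) there is an $R$ such that $\langle x|H|y\rangle=0$ whenever $|x-y|>R$;

\vspace{.1cm}

\noindent $\bullet$ (periodicity) $H$ commutes with the shifts by $p_1e_1,\ldots,p_de_d$ for some $p_j\in\NM$;

\vspace{.1cm}

\noindent $\bullet$ (gap) $H$ is invertible.

\vspace{.2cm}

\noindent Set $g=\|H^{-1}\|^{-1}$ and $M=\max_j\|[X_j,H]\|$, as well as $P=\chi(H<0)$ and $Q=\one-P$. With the derivations $\nabla_jA=\imath[A,X_j]$, the Chern number is defined \cite{PSB} by
\begin{equation}
\label{eq-Chern}
\Ch_d(P)\;=\;\frac{(2\pi\imath)^m}{m!}\;\Tt\big(\Omega(P)\big)\;,
\qquad
\Omega(P)\;=\;\sum_{\sigma\in S_d}\sgn(\sigma)\,P\,\nabla_{\sigma(1)}P\cdots\nabla_{\sigma(d)}P\;.
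\end{equation}
Here $\Tt(A)$ is the trace per unit volume, namely the average of $\Tr\langle x|A|x\rangle$ over a period cell. In the Bloch representation, \eqref{eq-Chern} is the familiar integral $\frac{1}{m!}(\frac{\imath}{2\pi})^m\int\Tr(P(dP)^d)$.

\begin{defini}
\label{def-PL}
An integer $\rho\geq 1$ is called admissible if all $p_j$ divide $2\rho$. Then $\Hh_\rho=\ell^2((\ZM/2\rho\ZM)^d,\CM^N)$ is viewed as the space of $2\rho$-periodic functions on $\ZM^d$, and $H_\rho$ denotes the action of $H$ on these functions. For $\eta>0$, the periodic spectral localizer is the selfadjoint matrix
\begin{equation}
\label{eq-PL}
\PL_{\eta,\rho}
\;=\;
\sum_{j=1}^d\sin(\tfrac{\pi}{\rho}X_j)\,\gamma_j
\;+\;
\Big(\sum_{j=1}^d\big(\one-\cos(\tfrac{\pi}{\rho}X_j)\big)-\frac{1}{\eta}\,H_\rho\Big)\gamma_{d+1}
\end{equation}
on $\Hh_\rho\otimes\CM^{2^m}$, where $\gamma_1,\ldots,\gamma_{d+1}$ are anticommuting selfadjoint unitaries on $\CM^{2^m}$ with $\gamma_1\cdots\gamma_{d+1}=\imath^m\,\one$.
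\end{defini}

This is the matrix of \cite{DLS}, in the form used in Section~2 of that work, where $H_\rho$ is written $H^{\mbox{\rm\tiny per}}_\rho$. The signs in \eqref{eq-Chern} and in the product of the $\gamma_j$ are those fixed in its Appendix~A. Passing to the other irreducible Clifford representation replaces $\PL_{\eta,\rho}$ by its negative. As usual, $\Sig$ counts the positive minus the negative eigenvalues.

\begin{theo}
\label{theo-Main}
Let $\eta>\frac{1}{2}\|H\|$ and $\mu=\min\big\{\frac{g}{\eta},\,2-\frac{\|H\|}{\eta}\big\}$. If $\rho$ is admissible and
\begin{equation}
\label{eq-Cond}
\rho\;\geq\;\frac{4\pi\,d\,M}{g\,\mu}\;,
\end{equation}
then
\begin{equation}
\label{eq-Main}
(\PL_{\eta,\rho})^2\;\geq\;\frac{\mu^2}{4}\,\one\;,
\qquad
\frac{1}{2}\,\Sig(\PL_{\eta,\rho})\;=\;\Ch_d(P)\;.
\end{equation}
\end{theo}

Let us check right away that this contains the main result of \cite{DLS}. The assumption $\rho\geq 2R$ made there can be omitted.

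\begin{coro}[{\cite[Theorem~3]{DLS}}]
\label{coro-DLS}
Let $\rho$ be admissible and $\eta\geq\frac{g}{4}$, and assume
\begin{equation}
\label{eq-CondDLS}
\rho\;\geq\;15\cdot 10^6\;\frac{d^4M\,\|H\|^3\,\eta^2}{g^6}\;,
\qquad
\Big(1-\frac{g}{\|H\|}\Big)^2+4\Big(1-\frac{\eta}{\|H\|}\Big)\;\leq\;\frac{g^2}{4\,d\,\eta\,\|H\|}\;.
\end{equation}
Then $(\PL_{\eta,\rho})^2\geq\frac{g^2}{600\,d\,\eta^2}\,\one$ and $\frac{1}{2}\,\Sig(\PL_{\eta,\rho})=\Ch_d(P)$.
\end{coro}

\noindent {\bf Proof.} Set $a=\frac{g}{\eta}$ and $b=\frac{\|H\|}{\eta}$, so that $a\leq 4$ and $a\leq b$. Dropping the square in the second condition of \eqref{eq-CondDLS} and multiplying by $\frac{b}{4}$ gives $b-1\leq\frac{a^2}{16d}\leq\frac{b}{8}$. Thus $a\leq b\leq\frac{8}{7}$ and $2-b\geq\frac{6}{7}\geq\frac{3}{4}a$, so that $\eta>\frac{1}{2}\|H\|$ and $\mu\geq\frac{3g}{4\eta}$. The r.h.s. of \eqref{eq-Cond} is therefore at most $17\,dM\eta/g^2\leq 68\,dM\eta^2/g^3$, which is at most $\rho$ by the first condition and $g\leq\|H\|$. Hence Theorem~\ref{theo-Main} applies, with $\frac{\mu^2}{4}\geq\frac{9g^2}{64\eta^2}$.
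\hfill $\Box$

\begin{remark}
{\rm
For $\eta=\|H\|$, the bound \eqref{eq-Cond} reads $\rho\geq 4\pi dM\|H\|/g^2$, while \eqref{eq-CondDLS} asks for $\rho\geq 15\cdot10^6\,d^4M\|H\|^5/g^6$ and, in addition, for nearly flat bands. The gap in \eqref{eq-Main} does not deteriorate with the dimension. Moreover, every $\eta>\frac{1}{2}\|H\|$ is allowed, whereas the hypotheses of Corollary~\ref{coro-DLS} force $\eta\geq\frac{7}{8}\|H\|$. The odd-dimensional and $\ZM_2$-valued variants in \cite{DLS} are not considered here.
\hfill $\diamond$}
\end{remark}

\begin{remark}
{\rm
The theorem on the non-periodic localizer has been reproved several times: by spectral flow in \cite{LSS,SB}, by an elementary version of that method for $d=1,2$ in \cite{BSW}, and in a $KK$-theoretic framework in \cite{Dun}. These works identify the half-signature with an index. Inserting one of them into \cite{DLS} thus replaces a single step and leaves the tapering, the deformation and the index theorem in place. In another direction, \eqref{eq-PL} has the shape of a Wilson-Dirac operator with position and momentum exchanged. For such operators, Kubota \cite{Kub} computes the signature on sufficiently fine lattices by means of higher index theory.
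\hfill $\diamond$}
\end{remark}

\begin{remark}
{\rm
Several ingredients of the proof have precedents. Identity \eqref{eq-Gsquare} is the commuting case of a computation in \cite{Neu,Kub,DLS}, and the use of Bloch fibers and of Duhamel's formula follows \cite{DLS}. Compressing functions of the position to a spectral subspace goes back to \cite{HL}, and Section~5 of \cite{DLS} has a reduction similar to Proposition~\ref{prop-Gap} for nearly flat Hamiltonians. The rotation in Proposition~\ref{prop-Square} is that of Whitehead's lemma; a related additivity of the Bott index can be found in \cite{Ton2}. Expanding a signature until the Clifford trace first becomes non-zero is the standard way to obtain the axial anomaly on a lattice, see \cite{Ada}. Closest to Section~\ref{sec-Chern} are the expansion of the non-periodic localizer by Jezequel, Bardarson and Grushin \cite{JBG} and Toniolo's expansion of the Bott index for $d=2$ \cite{Ton1}. Identity \eqref{eq-Tsquare} is known from the index formulas of \cite{Con,ASS}.

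Two observations make the present proof short. The first is inequality \eqref{eq-Key}, which yields the gap and, at the same time, reduces the localizer to a matrix whose expansion has only one relevant term. The second is the exact doubling identity of Proposition~\ref{prop-Double}, which turns a limit formula into a statement at the given finite volume.
\hfill $\diamond$}
\end{remark}

The proof of Theorem~\ref{theo-Main} takes three steps. Section~\ref{sec-Matrix} establishes two facts about matrices. Section~\ref{sec-Double} deduces from them the gap and the invariance of the signature under $\rho\mapsto2\rho$. Section~\ref{sec-Chern} computes the limit $\rho\to\infty$. Only textbook results are quoted, namely the Bloch-Floquet decomposition, Schur's test and the integral formula for the mapping degree.


\section{Localizers of commuting unitaries}
\label{sec-Matrix}

In this section, $0<\mu\leq 1$ and $h$ is a selfadjoint operator on a finite-dimensional Hilbert space $\Kk$ with
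\begin{equation}
\label{eq-Spec}
\spec(h)\;\subset\;(-\infty,-\mu]\cup[\mu,2-\mu]\;.
\end{equation}
Let $q=\chi(h>0)$ and $q^\perp=\one-q$, and abbreviate $\Gamma=\gamma_{d+1}$ and $\Re e(A)=\frac{1}{2}(A+A^*)$. Given a tuple $U=(U_1,\ldots,U_d)$ of commuting unitaries on $\Kk$, set $s_j=\frac{1}{2\imath}(U_j-U_j^*)$, $w_j=\one-\Re e(U_j)\geq 0$ and $W=\sum_jw_j$. On $\Kk\otimes\CM^{2^m}$ let us then consider
$$
L\;=\;L(U;h)\;=\;\sum_{j=1}^ds_j\gamma_j+(W-h)\Gamma\;,
\qquad
G\;=\;\sum_{j=1}^ds_j\gamma_j+(W-\one)\Gamma\;.
$$
Because all $s_j$ and $w_j$ commute and $s_j^2=2w_j-w_j^2$, one has
\begin{equation}
\label{eq-Gsquare}
G^2\;=\;\sum_{j=1}^ds_j^2+(W-\one)^2\;=\;\one+\sum_{i\neq j}w_iw_j\;\geq\;\one\;.
\end{equation}
Hence $F=G|G|^{-1}$ is a selfadjoint unitary with $FG=|G|\geq\one$.

\begin{proposi}
\label{prop-Gap}
If $\|[U_j,q]\|\leq\frac{\mu}{8d}$ for all $j$, then $L^2\geq\frac{\mu^2}{4}\,\one$ and $\Sig(L)=\Sig(qFq)$.
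\end{proposi}

\noindent {\bf Proof.} The block diagonal matrix $B=qFq+q^\perp\Gamma$ is selfadjoint with $\|B\|\leq 1$. Both claims will follow from
\begin{equation}
\label{eq-Key}
\Re e(BL)\;\geq\;\frac{\mu}{2}\,\one\;.
\end{equation}
To prove this, let us commute $q$ and $q^\perp$ through $L$:
$$
BL\;=\;q\,FL\,q\;+\;q^\perp\,\Gamma L\,q^\perp\;+\;(qF-q^\perp\Gamma)\,[q,L]\;.
$$
As $FL=|G|+F\Gamma(\one-h)$ and $\|(\one-h)q\|\leq1-\mu$ by \eqref{eq-Spec}, the real part of the first summand is at least $\mu q$. As $\Re e(\Gamma L)=W-h\geq -h$, the real part of the second one is at least $\mu q^\perp$. Finally, $q$ commutes with $h$, so that the norm of the third summand is at most
$$
2\,\|[q,L]\|\;\leq\;2\sum_{j=1}^d\big(\|[q,s_j]\|+\|[q,w_j]\|\big)\;\leq\;4d\cdot\frac{\mu}{8d}\;=\;\frac{\mu}{2}\;.
$$
This shows \eqref{eq-Key}. Now every vector $\psi$ satisfies $\frac{\mu}{2}\|\psi\|^2\leq|\langle B\psi|L\psi\rangle|\leq\|\psi\|\,\|L\psi\|$, which is the bound on $L^2$. Furthermore, the selfadjoint matrices $L_t=(1-t)L+tB$ are invertible for all $t\in[0,1]$, because $\Re e(L_tL)=(1-t)L^2+t\,\Re e(BL)>0$. Therefore $\Sig(L)=\Sig(B)$, and the block $q^\perp\Gamma$ does not contribute since $\Gamma$ is traceless.
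\hfill $\Box$

\begin{proposi}
\label{prop-Square}
If $\|[U_j,q]\|\leq\frac{\mu}{16d}$ for all $j$, then
$$
\Sig\big(L(U_1^2,\ldots,U_d^2;h)\big)\;=\;2^d\;\Sig\big(L(U_1,\ldots,U_d;h)\big)\;.
$$
\end{proposi}

\noindent {\bf Proof.} On $\Kk\oplus\Kk$, the unitaries
$$
V_t\;=\;
\begin{pmatrix}U_1&0\\0&\one\end{pmatrix}
r_t
\begin{pmatrix}U_1&0\\0&\one\end{pmatrix}
r_t^*\;,
\qquad
r_t\;=\;\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}\;,
$$
join $V_0=U_1^2\oplus\one$ to $V_{\pi/2}=U_1\oplus U_1$. They commute with all $U_j\oplus U_j$, and $\|[V_t,q\oplus q]\|\leq2\|[U_1,q]\|\leq\frac{\mu}{8d}$ because $r_t$ commutes with $q\oplus q$. By Proposition~\ref{prop-Gap}, the matrix $L(V_t,U_2\oplus U_2,\ldots,U_d\oplus U_d;h\oplus h)$ is thus invertible for all $t$. Comparing the end points gives
$$
\Sig\big(L(U_1^2,U_2,\ldots,U_d;h)\big)+\Sig\big(L(\one,U_2,\ldots,U_d;h)\big)\;=\;2\;\Sig\big(L(U;h)\big)\;.
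$$
The second signature vanishes, since $L(\one,U_2,\ldots,U_d;h)$ anticommutes with $\gamma_1$. Hence squaring $U_1$ doubles the signature. For the other unitaries, only the commutator bound $\frac{\mu}{8d}$ was used, and this bound also holds for their squares. One can therefore square $U_2,\ldots,U_d$ one after the other in the same way.
\hfill $\Box$


\section{Periodic spectral localizer on the doubled torus}
\label{sec-Double}

Let us first recall what is needed from Bloch-Floquet theory. An operator $A$ on $\Hh$, or on $\Hh\otimes\CM^{2^m}$, will be called local if $\sup_{x,y}(1+|x-y|)^l\,\|\langle x|A|y\rangle\|<\infty$ for all $l\in\NM$. If $A$ is local and $2\rho$-periodic, it acts on $2\rho$-periodic functions by a matrix $A_\rho$, explicitly
\begin{equation}
\label{eq-Periodize}
\langle x|A_\rho|y\rangle\;=\;\sum_{z\in\ZM^d}\langle x|A|y+2\rho z\rangle\;,
\end{equation}
and $A\mapsto A_\rho$ respects products and adjoints. For $k\in\RM^d$ set $A^k=e^{-\imath k\cdot X}Ae^{\imath k\cdot X}$. Then $A$ is unitarily equivalent to the direct integral over $k\in[0,\frac{\pi}{\rho}]^d$ of the matrices $(A^k)_\rho$, and these depend smoothly on $k$. In particular,
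\begin{equation}
\label{eq-Fiber}
\|A_\rho\|\;\leq\;\|A\|\;,\qquad\spec(A_\rho)\;\subset\;\spec(A)\;.
\end{equation}
The fibers of $Q$ are the positive spectral projections of the fibers of $H$. They are smooth in $k$ due to the gap, so that $Q$ is local and $Q_\rho=\chi(H_\rho>0)$.

\vspace{.2cm}

From now on, $\eta$ and $\mu$ are as in Theorem~\ref{theo-Main}. By \eqref{eq-Fiber}, the matrix $h=\frac{1}{\eta}H_\rho$ satisfies \eqref{eq-Spec}. One has $q=Q_\rho$ and
$$
\PL_{\eta,\rho}\;=\;L\big(e^{\imath\frac{\pi}{\rho}X_1},\ldots,e^{\imath\frac{\pi}{\rho}X_d};\tfrac{1}{\eta}H_\rho\big)\;.
$$

\begin{lemma}
\label{lem-Comm}
For admissible $\rho$ and all $j$, one has $\|[e^{\imath\frac{\pi}{\rho}X_j},Q_\rho]\|\leq\frac{\pi M}{2g\rho}$.
\end{lemma}

\noindent {\bf Proof.} Consider $Y=e^{\imath\frac{\pi}{\rho}X_j}$ as an operator on $\Hh$. Since $\partial_{k_j}H^k=(\nabla_jH)^k$ has norm at most $M$, one gets $\|[Y,H]\|=\|Y^*HY-H\|\leq\frac{\pi}{\rho}M$. The principal value integral $2Q-\one=\frac{1}{\pi}\int_\RM(H+\imath t)^{-1}dt$ then implies
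$$
\|[Y,Q]\|\;=\;\frac{1}{2\pi}\,\Big\|\int_\RM(H+\imath t)^{-1}[Y,H](H+\imath t)^{-1}dt\Big\|
\;\leq\;\frac{M}{2\rho}\int_\RM\frac{dt}{g^2+t^2}\;=\;\frac{\pi M}{2g\rho}\;,
$$
and \eqref{eq-Fiber} transfers this bound to $\Hh_\rho$.
\hfill $\Box$

\begin{proposi}
\label{prop-Double}
If $\rho$ is admissible and satisfies \eqref{eq-Cond}, then $(\PL_{\eta,\rho})^2\geq\frac{\mu^2}{4}\,\one$ and
$$
\Sig(\PL_{\eta,2\rho})\;=\;\Sig(\PL_{\eta,\rho})\;.
$$
\end{proposi}

\noindent {\bf Proof.} Condition \eqref{eq-Cond} states that $\frac{\pi M}{2g\rho}\leq\frac{\mu}{8d}$, so the first claim follows from Lemma~\ref{lem-Comm} and Proposition~\ref{prop-Gap}. For the second one, let us compute in two ways the signature of
$$
\widetilde{L}\;=\;L\big(e^{\imath\frac{\pi}{\rho}X_1},\ldots,e^{\imath\frac{\pi}{\rho}X_d};\tfrac{1}{\eta}H_{2\rho}\big)
\qquad\mbox{on }\;\Hh_{2\rho}\otimes\CM^{2^m}\;.
$$
Its unitaries are the squares of those in $\PL_{\eta,2\rho}$. By Lemma~\ref{lem-Comm} at size $2\rho$, Proposition~\ref{prop-Square} applies and gives $\Sig(\widetilde{L})=2^d\,\Sig(\PL_{\eta,2\rho})$.

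On the other hand, $\Hh_{2\rho}$ is the orthogonal sum of the $2^d$ spaces $e^{\imath k\cdot X}\Hh_\rho$ with $k\in\{0,\frac{\pi}{2\rho}\}^d$, these being the joint eigenspaces of the shifts by $2\rho e_1,\ldots,2\rho e_d$. Accordingly, $\widetilde{L}$ is unitarily equivalent to the direct sum of the $2^d$ matrices $\PL_{\eta,\rho}(k)$ obtained from \eqref{eq-PL} by substituting $H^k$ for $H$. For every $k\in\RM^d$, the Hamiltonian $H^k$ has the same range, periods, spectrum and constant $M$ as $H$. By the first claim, the continuous family $k\in\RM^d\mapsto\PL_{\eta,\rho}(k)$ hence consists of invertible matrices, so that its signature is constant. This gives $\Sig(\widetilde{L})=2^d\,\Sig(\PL_{\eta,\rho})$.
\hfill $\Box$


\section{Signature versus Chern number}
\label{sec-Chern}

It remains to evaluate the signature for large $\rho$. No constants have to be tracked in this step.

\begin{proposi}
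\label{prop-Limit}
As $\rho\to\infty$ through admissible values, $\Sig(\PL_{\eta,\rho})\to2\,\Ch_d(P)$.
\end{proposi}

\noindent {\bf Proof.} Set $\alpha=\frac{\pi}{\rho}$. On $\TM^d=(\RM/2\pi\ZM)^d$ let us introduce
$$
v(\theta)\,=\,\Big(\sin\theta_1,\ldots,\sin\theta_d,\,\sum_{j=1}^d(1-\cos\theta_j)-1\Big)\;,
\qquad
n\,=\,\frac{v}{|v|}\;,
\qquad
f\,=\,\sum_{a=1}^{d+1}n_a\gamma_a\;.
$$
By \eqref{eq-Gsquare} one has $|v|\geq1$, so $n:\TM^d\to\SM^d$ is smooth. The operators
$$
F\;=\;f(\alpha X)\;,\qquad T\;=\;QFQ\;,\qquad K\;=\;\imath[Q,F]
$$
on $\Hh\otimes\CM^{2^m}$ are selfadjoint, local and $2\rho$-periodic. As soon as \eqref{eq-Cond} holds, Proposition~\ref{prop-Gap} shows $\Sig(\PL_{\eta,\rho})=\Sig(T_\rho)$.

Only one estimate is needed. Let $A$ be a fixed local operator on $\Hh$ and $\phi$ a smooth function on $\TM^d$ with values in the matrices on $\CM^{2^m}$. The matrix elements of $[A,\phi(\alpha X)]$ are $\langle x|A|y\rangle\otimes(\phi(\alpha y)-\phi(\alpha x))$. Taylor's formula at $\alpha x$ therefore gives
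\begin{equation}
\label{eq-Taylor}
\imath[A,\phi(\alpha X)]\;=\;\alpha\sum_{j=1}^d(\partial_j\phi)(\alpha X)\,\nabla_jA\;+\;\Oo(\alpha^2)
\end{equation}
in operator norm. Indeed, the matrix elements of the remainder are bounded by a constant times $\alpha^2|x-y|^2\|\langle x|A|y\rangle\|$, and by Schur's test the norm is at most the largest row or column sum of these bounds. In particular, $K=\Oo(\alpha)$. By \eqref{eq-Fiber}, norm estimates on local $2\rho$-periodic operators carry over to $\Hh_\rho\otimes\CM^{2^m}$, a space of dimension $\Oo(\alpha^{-d})$.

From $F^2=\one$ and $Q^2=Q$ one finds $QK^2=K^2Q=Q-QFQFQ$, that is,
\begin{equation}
\label{eq-Tsquare}
T^2\;=\;Q\,(\one-K^2)\;.
\end{equation}
Once $\|K\|<1$, the sign of $T_\rho$ (taken to be $0$ on its kernel) is thus $T_\rho(\one-K_\rho^2)^{-\frac{1}{2}}$. Writing $\Tr_\rho(A)=\Tr(A_\rho)$, the binomial series and the cyclicity of the trace lead to
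\begin{equation}
\label{eq-Series}
\Sig(T_\rho)\;=\;\sum_{l\geq0}b_l\;\Tr_\rho\big(FQK^{2l}\big)\;,
\qquad
b_l\;=\;\frac{1}{4^l}\binom{2l}{l}\;\leq\;1\;.
\end{equation}
Both $F$ and $K$ are linear in the $\gamma_a$, so the $l$th term involves products of $2l+1$ of these matrices. A product of odd length in which some $\gamma_a$ does not occur anticommutes with this $\gamma_a$ and is traceless. Hence the terms with $l<m$ vanish. The terms with $l>m$ add up to $\Oo(\alpha^{-d}\,\alpha^{d+2})=\Oo(\alpha^2)$. This leaves $l=m$.

In that term, let us insert \eqref{eq-Taylor} for each factor $K$ and move the functions of $\alpha X$ to the left, keeping their order. The commutators with $Q$ and $\nabla_jQ$ that arise are $\Oo(\alpha)$, again by \eqref{eq-Taylor}. Hence
$$
FQK^d\;=\;\alpha^d\sum_{j_1,\ldots,j_d=1}^d\big(f\,\partial_{j_1}f\cdots\partial_{j_d}f\big)(\alpha X)\;Q\,\nabla_{j_1}Q\cdots\nabla_{j_d}Q\;+\;\Oo(\alpha^{d+1})\;.
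$$
By the above, $\Tr(\gamma_{a_0}\cdots\gamma_{a_d})$ vanishes unless $(a_0,\ldots,a_d)$ is a permutation of $(1,\ldots,d+1)$, and then it equals $(2\imath)^m$ times the sign of the permutation. Thus $\Tr(f\,\partial_{j_1}f\cdots\partial_{j_d}f)=(2\imath)^m\det(n,\partial_{j_1}n,\ldots,\partial_{j_d}n)$, which is antisymmetric in $j_1,\ldots,j_d$. With $J=\det(n,\partial_1n,\ldots,\partial_dn)$ and $\Omega$ as in \eqref{eq-Chern}, it follows that
$$
\Tr_\rho\big(FQK^d\big)\;=\;(2\imath)^m\,\alpha^d\sum_{x\in(\ZM/2\rho\ZM)^d}J(\alpha x)\;\Tr\langle x|\Omega(Q)_\rho|x\rangle\;+\;\Oo(\alpha)\;.
$$
By \eqref{eq-Periodize} and locality, $\langle x|\Omega(Q)_\rho|x\rangle$ converges to $\langle x|\Omega(Q)|x\rangle$ uniformly in $x$, and the latter depends only on the class of $x$ modulo the periods. Over each such class, the Riemann sum $\alpha^d\sum_xJ(\alpha x)$ tends to $(p_1\cdots p_d)^{-1}\int_{\TM^d}J$. Consequently,
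\begin{equation}
\label{eq-Limit}
\lim_{\rho\to\infty}\Sig(T_\rho)\;=\;b_m\,(2\imath)^m\;\Tt\big(\Omega(Q)\big)\int_{\TM^d}J(\theta)\,d\theta\;.
\end{equation}

Now $J\,d\theta$ is the pullback under $n$ of the volume form of $\SM^d$. By the degree formula \cite[Chapter~4]{GP}, its integral is the volume $|\SM^d|$ times the sum of the signs of $J$ over the preimage of any regular value. The point $-e_{d+1}$ has the single preimage $\theta=0$, because all $\theta_j$ must lie in $\{0,\pi\}$ and $v_{d+1}\geq1$ if one of them is $\pi$. There $J(0)=\det(-e_{d+1},e_1,\ldots,e_d)=-1$, so that
$$
b_m\int_{\TM^d}J(\theta)\,d\theta\;=\;-\,b_m\,|\SM^{2m}|\;=\;-\,\frac{(2m)!}{4^m\,(m!)^2}\cdot\frac{2\,(4\pi)^m\,m!}{(2m)!}\;=\;-\,\frac{2\,\pi^m}{m!}\;.
$$
The limit \eqref{eq-Limit} is therefore $-2\,\Ch_d(Q)$. Finally, $\nabla_jP=-\nabla_jQ$ implies that $\Omega(P)+\Omega(Q)=\sum_\sigma\sgn(\sigma)\nabla_{\sigma(1)}Q\cdots\nabla_{\sigma(d)}Q$. The trace $\Tt$ annihilates this sum, since a cyclic shift of an even number of factors is an odd permutation. Hence $\Ch_d(Q)=-\Ch_d(P)$.
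\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-Main}. The gap was obtained in Proposition~\ref{prop-Double}. Along with $\rho$, all $2^l\rho$ are admissible and satisfy \eqref{eq-Cond}. Propositions~\ref{prop-Double} and \ref{prop-Limit} thus give
$$
\Sig(\PL_{\eta,\rho})\;=\;\lim_{l\to\infty}\Sig(\PL_{\eta,2^l\rho})\;=\;2\,\Ch_d(P)\;,
$$
which is the second claim in \eqref{eq-Main}.
\hfill $\Box$


\begin{thebibliography}{99}

\bibitem{Ada} D.~H.~Adams, {\sl Axial anomaly and topological charge in lattice gauge theory with overlap Dirac operator}, Annals Phys. {\bf 296}, 131--151 (2002).

\bibitem{ASS} J.~Avron, R.~Seiler, B.~Simon, {\sl The index of a pair of projections}, J. Funct. Anal. {\bf 120}, 220--237 (1994).

\bibitem{BSW} G.~Berkolaiko, J.~Shapiro, B.~C.~White, {\sl The Loring--Schulz-Baldes spectral localizer revisited}, arXiv:2512.21843.

\bibitem{Con} A.~Connes, {\sl Non-commutative differential geometry}, Publ. Math. IH\'ES {\bf 62}, 41--144 (1985).

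\bibitem{DLS} N.~Doll, T.~Loring, H.~Schulz-Baldes, {\sl Topological indices for periodic gapped Hamiltonians and fuzzy tori}, Math. Phys. Anal. Geom. {\bf 28}, 13 (2025), arXiv:2403.18931.

\bibitem{DSW} N.~Doll, H.~Schulz-Baldes, N.~Waterstraat, {\sl Spectral Flow: A Functional Analytic and Index-Theoretic Approach} (De Gruyter, Berlin, 2023).

\bibitem{Dun} K.~van den Dungen, {\sl A KK-theoretic note on the spectral localiser}, arXiv:2602.20961.

\bibitem{GP} V.~Guillemin, A.~Pollack, {\sl Differential Topology} (Prentice-Hall, Englewood Cliffs, 1974).

\bibitem{HL} M.~B.~Hastings, T.~A.~Loring, {\sl Almost commuting matrices, localized Wannier functions, and the quantum Hall effect}, J. Math. Phys. {\bf 51}, 015214 (2010).

\bibitem{JBG} L.~Jezequel, J.~H.~Bardarson, A.~G.~Grushin, {\sl Explicit equivalence between the spectral localizer and local Chern and winding markers}, arXiv:2508.00214.

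\bibitem{Kub} Y.~Kubota, {\sl The index theorem of lattice Wilson--Dirac operators via higher index theory}, arXiv:2009.03570.

\bibitem{LS} T.~Loring, H.~Schulz-Baldes, {\sl The spectral localizer for even index pairings}, J. Noncommut. Geom. {\bf 14}, 1--23 (2020).

\bibitem{LSS} E.~Lozano Viesca, J.~Schober, H.~Schulz-Baldes, {\sl Chern numbers as half-signature of the spectral localizer}, J. Math. Phys. {\bf 60}, 072101 (2019).

\bibitem{Neu} H.~Neuberger, {\sl Bounds on the Wilson Dirac operator}, Phys. Rev. D {\bf 61}, 085015 (2000).

\bibitem{PSB} E.~Prodan, H.~Schulz-Baldes, {\sl Bulk and Boundary Invariants for Complex Topological Insulators: From $K$-Theory to Physics} (Springer, Cham, 2016).

\bibitem{SB} H.~Schulz-Baldes, {\sl Spectral localizer for unbounded topological Hamiltonians}, arXiv:2610.34138.

\bibitem{Ton1} D.~Toniolo, {\sl On the Bott index of unitary matrices on a finite torus}, arXiv:1708.05912.

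\bibitem{Ton2} D.~Toniolo, {\sl The Bott index of two unitary operators and the integer quantum Hall effect}, arXiv:2112.01339.

\end{thebibliography}

\end{document}
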